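\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A short proof of Pasquier's vanishing theorem\\ for line bundles on Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Pasquier's vanishing theorem, for all Kac-Moody groups and in all characteristics, from the exact sequence of restriction to a divisor. No degeneration and no toric geometry are needed.
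\end{abstract}

\section*{Introduction}

A Bott-Samelson variety is a tower of $\Pbb^1$-bundles, each of which has a section. Vanishing theorems for line bundles on these towers are a basic tool in the study of Schubert varieties (see \cite{Ku02}). This note concerns one such theorem, which applies to line bundles with no positivity assumption.

Throughout, $G$ is a Kac-Moody group over an algebraically closed field $\Bbbk$ of any characteristic, and $\tilde w=s_{\beta_1}\dots s_{\beta_N}$ is a word in the simple reflections, reduced or not. We write $X(\tilde w)$ for its Bott-Samelson variety and $Z_1,\dots,Z_N$ for the boundary divisors, which form a basis of the Picard group (see Definition \ref{BS}).

For semisimple $G$, N.~Lauritzen and J.F.~Thomsen \cite{LT04} showed by Frobenius splitting that globally generated line bundles on $X(\tilde w)$, and certain twists of them by boundary divisors, have no higher cohomology. B.~Pasquier \cite{Pa10} then found a criterion which gives some vanishing for every line bundle. Our purpose is to give a simpler proof of his result.\\

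To state it, fix a divisor $D=\sum_{i=1}^N a_iZ_i$. For $\epsilon\in\{+,-\}^N$, put
$$\alpha_{ij}^\epsilon:=\Big\langle\beta_i^\vee,\Big(\prod_{i<k<j,\ \epsilon_k=-}s_{\beta_k}\Big)(\beta_j)\Big\rangle\quad(i<j),
\qquad
C_i^\epsilon:=a_i+\sum_{j>i,\ \epsilon_j=+}\alpha_{ij}^\epsilon a_j,$$
where $k$ increases from left to right in the product. Condition $(C_i^+)$ means that $C_i^\epsilon\geq-1$ for every $\epsilon$, and Condition $(C_i^-)$ means that $C_i^\epsilon\leq-1$ for every $\epsilon$.

\begin{teo}[{\cite[Theorem 0.1]{Pa10}}]\label{main}
Let $\eta\in\{+,-,0\}^N$ be such that $(C_i^{\eta_i})$ holds for $D$ whenever $\eta_i\neq0$. Let $\eta^+$ and $\eta^-$ be the numbers of entries of $\eta$ equal to $+$ and to $-$. Then
$$H^q(X(\tilde w),D)=0\quad\mbox{unless}\quad \eta^-\leq q\leq N-\eta^+.$$
\end{teo}

Taking $\eta_i=-$ when $(C_i^-)$ holds, and $\eta_i=+$ otherwise, gives the following special case.

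\begin{cor}[{\cite[Corollary 0.2]{Pa10}}]
If for each $i$ one of $(C_i^+)$ and $(C_i^-)$ holds, then the cohomology of $D$ is concentrated in degree $\sharp\{i\mid (C_i^-)\mbox{ holds}\}$.
\end{cor}

The only earlier proof that we know is Pasquier's. Following M.~Grossberg and Y.~Karshon \cite{GK94}, he degenerates $X(\tilde w)$ to a toric variety and determines its fan. He computes the toric cohomology by means of simplicial complexes, and shows that its weights lie in the convex hull of $2^N$ points. He relates these points to the $C_i^\epsilon$ through alternating sums over chains of indices, and concludes by semicontinuity.

Here we stay on the tower itself. In Section \ref{1}, we restrict line bundles to the fibres and to the section of each $\Pbb^1$-bundle. In Section \ref{2}, we follow a non-zero cohomology group down the tower. At the $i$th step, its degree drops by one exactly when the line bundle has degree less than $-1$ on the fibres (Lemma \ref{descent}). This fibre degree lies between the smallest and the largest of the $C_i^\epsilon$ (Lemma \ref{convex}), and the theorem follows by counting the drops.

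Both lemmas have predecessors. Reduction to line bundles of fibre degree $-1$ is the idea of M.~Demazure's proof of Bott's theorem \cite{De76}, and his method was applied to non-dominant line bundles on Schubert varieties in \cite{BKS04} and \cite{Ka06}. Lemma \ref{descent} is a variant of the descent rules stated by G.~Occhetta and L.E.~Sol\'a Conde \cite[Proposition 3.9]{OS18}, after \cite[Lemma 3.13]{OSWW14}, for line bundles pulled back from a complex flag manifold. The idea of reducing to $2^N$ extreme cases by convexity is Pasquier's. What we add is the observation that the $C_i^\epsilon$ are produced by the two endpoints of each descent step, so that convexity can be used directly on the characters of the maximal torus of $G$. We prove both lemmas in full, and use none of the results just quoted.

\section{Line bundles on Bott-Samelson varieties}\label{1}

The material of this section is standard. For the constructions, see \cite[Chapters VI and VII]{Ku02}, and \cite{Ma88} for arbitrary characteristic.

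Let $T\subset B$ be the standard maximal torus and Borel subgroup of $G$, the roots of $B$ being positive. Let $\Lambda$ be the character group of $T$. For $\mu\in\Lambda$, let $\Bbbk_\mu$ be the line on which $B$ acts through $B\to T$ and $\mu$. A simple root $\beta$ gives the reflection $s_\beta(\mu)=\mu-\langle\beta^\vee,\mu\rangle\beta$ and the minimal parabolic subgroup $P_\beta=B\cup Bs_\beta B$. The homomorphism $\operatorname{SL}(2)\to P_\beta$ attached to $\beta$ identifies $P_\beta/B$ with $\Pbb^1$, and $P_\beta\to P_\beta/B$ is a Zariski locally trivial principal $B$-bundle.

\begin{defi}\label{BS}
Put $E_0:=B$, and $E_i:=E_{i-1}\times^BP_{\beta_i}=P_{\beta_1}\times^B\dots\times^BP_{\beta_i}$ for $1\leq i\leq N$.
\begin{enumerate}[(i)]
\item We set $X_i:=E_i/B$. Thus $X_0$ is a point, and $X(\tilde w):=X_N$.
\item For $1\leq j\leq i$, the divisor $Z_j$ of $X_i$ consists of the classes $[p_1,\dots,p_i]$ with $p_j\in B$.
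\item For $\mu\in\Lambda$, we write $\cL_i(\mu)$ for the line bundle $E_i\times^B\Bbbk_{-\mu}$ on $X_i$.
\end{enumerate}
\end{defi}

By construction, $X_i=E_{i-1}\times^B(P_{\beta_i}/B)$. So the projection $\pi_i:X_i\to X_{i-1}$ is a Zariski locally trivial $\Pbb^1$-bundle, and all the $X_i$ are smooth. The $B$-fixed point $o:=B/B$ of $P_{\beta_i}/B$ defines a section $\sigma_i:X_{i-1}\to X_i$ with image $Z_i$.

\begin{prop}\label{restrict}
Let $1\leq i\leq N$ and $\mu\in\Lambda$. Consider on $X_i$ the line bundles $\cL_i(\mu)$, $\cO(Z_i)$, and $\cO(Z_j)$ for $j<i$.
\begin{enumerate}[(i)]
\item Their degrees on the fibres of $\pi_i$ are $\langle\beta_i^\vee,\mu\rangle$, $1$ and $0$, respectively.
\item Their pull-backs by $\sigma_i$ are $\cL_{i-1}(\mu)$, $\cL_{i-1}(\beta_i)$ and $\cO(Z_j)$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
On a fibre, $\cL_i(\mu)$ is $P_{\beta_i}\times^B\Bbbk_{-\mu}$, which is $\cO_{\Pbb^1}(\langle\beta_i^\vee,\mu\rangle)$ by the case of $\operatorname{SL}(2)$. The map $E_{i-1}\to E_i$, $e\mapsto[e,1]$, is $B$-equivariant and lies over $\sigma_i$. Hence $\sigma_i^*\cL_i(\mu)\simeq\cL_{i-1}(\mu)$.

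The divisor $Z_i$ is the image of a section, so it has degree $1$ on the fibres. The bundle $\sigma_i^*\cO(Z_i)$ is its normal bundle, namely $E_{i-1}\times^BT_o(P_{\beta_i}/B)$. The root subgroup of $-\beta_i$ maps isomorphically onto a neighbourhood of $o$. So the tangent line $T_o(P_{\beta_i}/B)$ is $\Bbbk_{-\beta_i}$, and $\sigma_i^*\cO(Z_i)\simeq\cL_{i-1}(\beta_i)$.

Finally, for $j<i$, the divisor $Z_j$ of $X_i$ is the pull-back by $\pi_i$ of the divisor $Z_j$ of $X_{i-1}$.
\end{proof}

\section{Cohomology of divisors on $X(\tilde w)$}\label{2}

We begin by recalling that \emph{a line bundle $\cF$ on $X_i$ of degree $-1$ on the fibres of $\pi_i$ has no cohomology}. Indeed, over a small affine open subset $U$ of $X_{i-1}$, it is the bundle $\cO(-1)$ on $\Pbb^1_U$, whose cohomology vanishes in all degrees \cite[III 5.1]{Ha77}. So $R^j\pi_{i*}\cF=0$ for all $j\geq0$, and therefore $H^q(X_i,\cF)=0$ for all $q$.

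For $0\leq i\leq N$ and $\mu\in\Lambda$, define on $X_i$ the line bundle
$$\cM_i(\mu):=\cL_i(\mu)\otimes\cO(a_1Z_1+\dots+a_iZ_i).$$
In particular, $\cM_N(0)=\cO(D)$. Our first lemma moves a non-zero cohomology group from $X_i$ to $X_{i-1}$, at the cost of changing $\mu$. The second keeps track of the change. Segments and convex hulls are taken in $\Lambda\otimes\Rbb$.

\begin{lem}\label{descent}
Let $i\geq1$, suppose that $H^q(X_i,\cM_i(\mu))\neq0$, and put $d:=a_i+\langle\beta_i^\vee,\mu\rangle$. Then $d\neq-1$, and there is $\nu\in\Lambda$ on the segment from $s_{\beta_i}(\mu)$ to $\mu+a_i\beta_i$ such that
$$H^{q}(X_{i-1},\cM_{i-1}(\nu))\neq0\ \mbox{ if }d>-1,\qquad
H^{q-1}(X_{i-1},\cM_{i-1}(\nu))\neq0\ \mbox{ if }d<-1.$$
\end{lem}

\begin{proof}
Put $b:=-\langle\beta_i^\vee,\mu\rangle$, so that $s_{\beta_i}(\mu)=\mu+b\beta_i$ and $d=a_i-b$. We let the coefficient of $Z_i$ vary: for $t\in\Zbb$, set
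$$\cF_t:=\cL_i(\mu)\otimes\cO(a_1Z_1+\dots+a_{i-1}Z_{i-1}+tZ_i).$$
By Proposition \ref{restrict}, $\cF_t$ has degree $t-b$ on the fibres, and restriction to $Z_i$ gives the exact sequence
\begin{equation}\label{seq}
0\lra\cF_{t-1}\lra\cF_t\lra\sigma_{i*}\cM_{i-1}(\mu+t\beta_i)\lra0.
\end{equation}
We have $H^q(\cF_{b-1})=0$, because the fibre degree is $-1$, and $H^q(\cF_{a_i})\neq0$ by assumption. In particular $a_i\neq b-1$, that is, $d\neq-1$.

If $d>-1$, there is an integer $t$ with $b\leq t\leq a_i$ such that $H^q(\cF_{t-1})=0$ and $H^q(\cF_t)\neq0$. By \eqref{seq}, $H^q(\cF_t)$ injects into $H^q(X_{i-1},\cM_{i-1}(\mu+t\beta_i))$.

If $d<-1$, there is an integer $t$ with $a_i<t<b$ such that $H^q(\cF_{t-1})\neq0$ and $H^q(\cF_t)=0$. By \eqref{seq}, $H^{q-1}(X_{i-1},\cM_{i-1}(\mu+t\beta_i))$ surjects onto $H^q(\cF_{t-1})$.

In both cases, take $\nu=\mu+t\beta_i$.
\end{proof}

For $0\leq i\leq N$, let $\Pi_i$ be the convex hull of the characters
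$$v_i^\epsilon:=\sum_{j>i,\ \epsilon_j=+}a_j\Big(\prod_{i<k<j,\ \epsilon_k=-}s_{\beta_k}\Big)(\beta_j),\qquad\epsilon\in\{+,-\}^N.$$
Then $\Pi_N=\{0\}$, and for $i\geq1$ the definition of $C_i^\epsilon$ reads
\begin{equation}\label{C}
C_i^\epsilon=a_i+\langle\beta_i^\vee,v_i^\epsilon\rangle.
\end{equation}

\begin{lem}\label{convex}
If $i\geq1$ and $\mu\in\Pi_i$, then the segment from $s_{\beta_i}(\mu)$ to $\mu+a_i\beta_i$ lies in $\Pi_{i-1}$.
\end{lem}

\begin{proof}
By definition, $v_i^\epsilon$ does not depend on $\epsilon_i$, and
$$v_{i-1}^\epsilon=s_{\beta_i}(v_i^\epsilon)\ \mbox{ if }\epsilon_i=-,\qquad
v_{i-1}^\epsilon=v_i^\epsilon+a_i\beta_i\ \mbox{ if }\epsilon_i=+.$$
So the affine maps $\mu\mapsto s_{\beta_i}(\mu)$ and $\mu\mapsto\mu+a_i\beta_i$ send every $v_i^\epsilon$, and hence all of $\Pi_i$, into the convex set $\Pi_{i-1}$.
\end{proof}

The vanishing theorem now follows by iteration.

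\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H^q(X(\tilde w),D)\neq0$. Start from $\mu_N=0$ and $q_N=q$, and apply the two lemmas for $i=N,\dots,1$. We obtain characters $\mu_i\in\Pi_i$ and integers $q_i$ such that
$$H^{q_i}(X_i,\cM_i(\mu_i))\neq0\qquad(0\leq i\leq N).$$
For $i\geq1$, the integer $d_i:=a_i+\langle\beta_i^\vee,\mu_i\rangle$ is not $-1$. Moreover $q_{i-1}=q_i$ if $d_i>-1$, and $q_{i-1}=q_i-1$ if $d_i<-1$. Since $X_0$ is a point, $q_0=0$. Hence
$$q=\sharp\{i\mid d_i<-1\}\qquad\mbox{and}\qquad N-q=\sharp\{i\mid d_i>-1\}.$$
As $\mu_i\in\Pi_i$, Equation \eqref{C} shows that $d_i$ is a convex combination of the $C_i^\epsilon$. Since $d_i\neq-1$, Condition $(C_i^-)$ forces $d_i<-1$, and Condition $(C_i^+)$ forces $d_i>-1$. Therefore $q\geq\eta^-$ and $N-q\geq\eta^+$.
\end{proof}

\begin{ex}
Take $G=\operatorname{SL}(3)$, with simple roots $\alpha_1,\alpha_2$, and $\tilde w=s_{\alpha_1}s_{\alpha_2}$. Then $\Pi_1$ is the segment from $0$ to $a_2\alpha_2$, and its endpoints give the two values $a_1$ and $a_1-a_2$ of $C_1^\epsilon$. For $D=-3Z_2$, we have $d_2=-3$, so the degree drops at the first step, and $\mu_1$ is $-\alpha_2$ or $-2\alpha_2$. Then $d_1$ is $1$ or $2$, and the degree does not drop again. So only $H^1(X(\tilde w),D)$ can be non-zero.
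\end{ex}

\begin{rem}
The degeneration in \cite{Pa10} also bounds the dimensions $h^q(X(\tilde w),D)$, and this information is not lost. Taking dimensions in the long exact sequences of \eqref{seq} gives
$$h^q(\cM_i(\mu))\leq\sum_{b\leq t\leq a_i}h^q(\cM_{i-1}(\mu+t\beta_i))+\sum_{a_i<t<b}h^{q-1}(\cM_{i-1}(\mu+t\beta_i)),$$
where $b=-\langle\beta_i^\vee,\mu\rangle$ and at least one of the sums is empty. For $(t_1,\dots,t_N)\in\Zbb^N$, put $b_i:=-\sum_{j>i}\langle\beta_i^\vee,\beta_j\rangle t_j$. By iteration, $h^q(X(\tilde w),D)$ is at most the number of such $N$-tuples with $a_i<t_i<b_i$ for exactly $q$ indices $i$, and $b_i\leq t_i\leq a_i$ for the others. By \cite[Section 2]{Pa10}, with $m_i=-t_i$, this number is the dimension of $H^q$ on the toric limit. So we recover the bound given by semicontinuity.
\end{rem}

\end{document}
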